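\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Kb}{{\overline{K}}}
\newcommand{\Bb}{{\overline{B}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\begin{document}

\title[A short proof of Mordell--Lang plus Bogomolov]%
{A short proof of Mordell--Lang plus Bogomolov \\
over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $A$ be an abelian variety over a finitely generated extension $K$ of
$\QQ$. To a big polarization $\Bb$ of $K$ and a symmetric ample line bundle
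$L$ on $A$, Moriwaki \cite{Mo1} attaches a canonical height pairing
\[
\langle\ ,\ \rangle_L^{\Bb} : A(\Kb) \times A(\Kb) \to \RR .
\]
Write $\delta_L^{\Bb}(x_1, \ldots, x_l)$ for the Gram determinant of
$x_1, \ldots, x_l$ under this pairing. This note gives a short proof of the
main theorem of \cite{Mo2}.

\begin{TheoremA}[Moriwaki]
Suppose that $\Gamma \subseteq A(\Kb)$ is a subgroup of finite rank, that
$\gamma_1, \ldots, \gamma_n$ form a basis of $\Gamma \otimes \QQ$, and that
$X \subseteq A_{\Kb}$ is a subvariety in which
\[
\{ x \in X(\Kb) \mid
\delta_L^{\Bb}(\gamma_1, \ldots, \gamma_n, x) \leq \epsilon \}
\]
is Zariski dense for each $\epsilon > 0$. Then $X = C + y$, where $C$ is an
abelian subvariety of $A_{\Kb}$ and $y$ belongs to the group $\Gamma_{div}$
of points having a positive multiple in $\Gamma$.
\end{TheoremA}

Over number fields the theorem is due to Poonen \cite{Po} and Zhang
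\cite{Zh2}, whose proofs use equidistribution. R\'emond \cite{Re} gave a
proof by Vojta's method, which has since led to a uniform version \cite{Ge}
and to an analogue for geometric heights \cite{Liu}. Moriwaki's proof follows
Poonen's and replaces equidistribution by a dimension count. Most of the work
in it concerns the differences of $l$-tuples of Galois conjugates along a
generic sequence. One minimizes their Zariski closure over subsequences,
field extensions and multiplications by integers, and then shows that the
result is the $(l-1)$-st power of an abelian subvariety independent of $l$.

We start from the same three results as Moriwaki: Northcott's theorem, the
Bogomolov conjecture, and Faltings' theorem on rational points. However, we
need no structure theorem for differences of conjugates, and no sequences.
One may assume that $X$ has finite stabilizer. A single application of the
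Bogomolov conjecture, in $A^{\dim A + 1}$, then bounds the number of points
of a dense open subset of $X$ in a small ball, wherever its center lies
(Theorem~\ref{thm:ball}). The conjugates of a point close to $\Gamma_{div}$
lie in such a ball, so the point has bounded degree. By Northcott's theorem a
fixed multiple of it is rational, and Faltings' theorem applies. The origins
of the individual steps are recorded in Remarks~\ref{rem:ball} and
\ref{rem:compare}.

\section{Review of heights and rational points}
\label{sec:review}

Subvarieties are closed and irreducible over $\Kb$, and we identify them with
their sets of $\Kb$-points. Open sets, closures and density in a variety
refer to the Zariski topology. We put
$\Stab(X) = \{ a \in A \mid X + a = X \}$ and
$\norm{x}^2 = \langle x, x \rangle_L^{\Bb}$.

The construction of the height plays no role below. We use only the following
formal properties, for which see \cite[\S3]{Mo1}.
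\begin{enumerate}
\item[(H1)]
The pairing is symmetric, bilinear, positive semidefinite and invariant under
$\Gal(\Kb/K)$. We have $\norm{x} = 0$ exactly when $x$ is torsion.
\item[(H2)]
If $f : A \to A'$ is a homomorphism over $K$ and $A'$ also carries a
symmetric ample line bundle, then $\norm{f(x)} \leq c \norm{x}$ for some
constant $c$ and all $x$.
\item[(H3)]
The canonical height of $(z_1, \ldots, z_m) \in A^m$ for
$L \boxtimes \cdots \boxtimes L$ is $\sum_j \norm{z_j}^2$.
\item[(H4)]
On a finite extension of $K$, the polarization induced by $\Bb$ is big, and
its pairing is a positive constant multiple of the original one.
\end{enumerate}
The next three theorems hold for every abelian variety $A$ over $K$.

\begin{Theorem}[Northcott property, {\cite[Theorem~4.3]{Mo1}}]
\label{thm:northcott}
A subset of $A$ on which both $\norm{x}$ and $[K(x):K]$ are bounded is
finite.
\end{Theorem}

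\begin{Theorem}[Bogomolov conjecture, {\cite[Theorem~8.1]{Mo1}}]
\label{thm:bogomolov}
A subvariety of $A$ in which the points with $\norm{x} \leq \epsilon$ are
dense for each $\epsilon > 0$ is a torsion translate of an abelian
subvariety.
\end{Theorem}

\begin{Theorem}[Faltings \cite{Fa}]
\label{thm:faltings}
A subvariety of $A$ in which the $K$-rational points are dense is a translate
of an abelian subvariety.
\end{Theorem}

The number field case of Theorem~\ref{thm:bogomolov} is due to Ullmo
\cite{Ul} and Zhang \cite{Zh1}. For the passage from number fields to
finitely generated fields in Theorem~\ref{thm:faltings}, see also \cite{Ma}.

\section{Small points on the translates of a subvariety}
\label{sec:small}

Throughout this section, $X$ is a subvariety of $A$ with finite stabilizer,
and $m = \dim A + 1$. We begin with a dimension count.

\begin{Lemma}
\label{lem:dimension}
Let $H_1, \ldots, H_m$ be non-zero abelian subvarieties of $A$, and let $P$
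be a subvariety of $A^m$ stable under translation by
$H = H_1 \times \cdots \times H_m$. Then there is a dense open subset $U_0$
of $X$ such that $P \cap \bigcup_{a \in A} (U_0 - a)^m$ is not dense in $P$.
\end{Lemma}

\begin{proof}
The set $\{ x \mid x + H_j \subseteq X \} = \bigcap_{h \in H_j} (X - h)$ is
closed in $X$, and it is not all of $X$ because $\Stab(X)$ is finite. Let
$U_0$ be the complement in $X$ of these $m$ sets. A translate of $H_j$ that
meets $U_0$ is not contained in $X$, so it meets $U_0$ in dimension at most
$\dim H_j - 1$.

The set in the statement is the projection to $P$ of the locally closed set
\[
W = \{ (a, z) \in A \times P \mid a + z_1, \ldots, a + z_m \in U_0 \}.
\]
Let $P/H$ be the image of $P$ in $A^m/H$. The fiber of
$W \to A \times (P/H)$ through $(a, z)$ is isomorphic to
$\prod_j \bigl( U_0 \cap (a + z_j + H_j) \bigr)$, which has dimension at most
$\dim H - m$. Hence $W$ is empty or
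\[
\dim W \leq \dim A + (\dim P - \dim H) + (\dim H - m) = \dim P - 1 .
\qedhere
\]
\end{proof}

\begin{Theorem}
\label{thm:ball}
There are a dense open subset $U$ of $X$, a number $\epsilon > 0$ and a
positive integer $N$ such that
\[
\# \{ x \in U \mid \norm{x - a} \leq \epsilon \} \leq N
\quad \text{for all $a \in A$.}
\]
\end{Theorem}

\begin{proof}
For a dense open subset $U$ of $X$ and $\epsilon > 0$, put
\[
S(U, \epsilon) = \bigcup_{a \in A}
\{ z \in U - a \mid \norm{z} \leq \epsilon \}^m \subseteq A^m .
\]
As $A^m$ is Noetherian, we can choose $(U, \epsilon)$ so that the closure $Z$
of $S(U, \epsilon)$ is minimal. Shrinking $U$ or $\epsilon$ then leaves this
closure unchanged. So for each irreducible component $P$ of $Z$, each dense
open $U' \subseteq U$ and each $\epsilon' \in (0, \epsilon]$,
\begin{equation}
\label{eqn:dense}
P \cap S(U', \epsilon') \text{ is dense in } P. \tag{$*$}
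\end{equation}

Points of $S(U, \epsilon')$ have height at most $m \epsilon'^2$ by (H3).
Thus \eqref{eqn:dense} and Theorem~\ref{thm:bogomolov} show that $P$ is a
translate of an abelian subvariety $G$ of $A^m$. Let $G_j$ be the
intersection of $G$ with the $j$-th axis
$0 \times \cdots \times A \times \cdots \times 0$, viewed as an algebraic
subgroup of $A$. \emph{At least one $G_j$ is finite.} Otherwise
Lemma~\ref{lem:dimension} would apply to their identity components, and
\eqref{eqn:dense} would fail for $U' = U \cap U_0$.

Choose such a $j$ and put $N_P = \# G_j$. Two points of $P$ that agree
outside the $j$-th coordinate differ by an element of $G_j$. Therefore every
non-empty finite set $E \subseteq A$ satisfies
\[
\# (E^m \cap P) \leq N_P \, (\# E)^{m-1}.
\]
Let $N$ be the sum of the $N_P$ over the components $P$ of $Z$. If $a \in A$
and $E$ is a non-empty finite subset of
$\{ z \in U - a \mid \norm{z} \leq \epsilon \}$, then $E^m \subseteq Z$.
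Hence $(\# E)^m \leq N (\# E)^{m-1}$, that is, $\# E \leq N$.
\end{proof}

\section{Proof of Theorem A}

\subsection{The distance to $\Gamma$}
The height pairing extends to an inner product on $V = A(\Kb) \otimes \RR$.
Indeed, a finitely generated subgroup of $A(\Kb)$ is rational over a finite
extension of $K$, so it has finitely many points of bounded height by
Theorem~\ref{thm:northcott}. Positive definiteness on its real span then
follows from (H1) and Minkowski's theorem, as in \cite[Lemma~VIII.9.5]{Si}.

For $x \in A$, let $\rho_\Gamma(x)$ be the distance in $V$ from $x$ to the
finite-dimensional subspace $\Gamma_\RR = \Gamma \otimes \RR$.

\begin{Lemma}
\label{lem:distance}
For $x \in A$, the following hold.
\begin{enumerate}
\item
$\delta_L^{\Bb}(\gamma_1, \ldots, \gamma_n, x) = D \, \rho_\Gamma(x)^2$, where
$D > 0$ is independent of $x$.
\item
If $\rho_\Gamma(x) = 0$, then $x \in \Gamma_{div}$.
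\item
If $\Gamma_\RR$ is spanned by points of $A(K)$, then
$\norm{\sigma(x) - x} \leq 2 \rho_\Gamma(x)$ for all
$\sigma \in \Gal(\Kb/K)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $x = v + w$ in $V$, with $v \in \Gamma_\RR$ and $w \perp \Gamma_\RR$,
so that $\norm{w} = \rho_\Gamma(x)$. Replacing $x$ by $w$ does not change the
Gram determinant. This gives (1) with
$D = \delta_L^{\Bb}(\gamma_1, \ldots, \gamma_n)$, read as $1$ if $n = 0$.
If $w = 0$, then $\gamma_1, \ldots, \gamma_n, x$ are linearly dependent in
$V$, hence already in $A(\Kb) \otimes \QQ$, which gives (2). In (3), $\sigma$
is an isometry of $V$ fixing $v$, so
$\norm{\sigma(x) - x} = \norm{\sigma(w) - w} \leq 2 \norm{w}$.
\end{proof}

\subsection{Conclusion of the proof}
We first treat subvarieties with finite stabilizer.

\begin{Proposition}
\label{prop:point}
Let $X$ be a subvariety of $A$, defined over $K$, with finite stabilizer.
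Suppose that
\[
X_\epsilon = \{ x \in X \mid \norm{\sigma(x) - x} \leq \epsilon
\text{ for all } \sigma \in \Gal(\Kb/K) \}
\]
is dense in $X$ for each $\epsilon > 0$. Then $X$ is a point.
\end{Proposition}

\begin{proof}
Take $U$, $\epsilon$ and $N$ from Theorem~\ref{thm:ball}. Its conclusion
survives shrinking $U$ and $\epsilon$. Intersecting $U$ with its finitely
many conjugates, we make it stable under $\Gal(\Kb/K)$. The set
\[
T = \{ t \in A \mid \norm{t} \leq \epsilon,\ [K(t):K] \leq N^2 \}
\]
is finite by Theorem~\ref{thm:northcott}. After decreasing $\epsilon$, it
consists of torsion points by (H1). Let $M$ be a positive integer that kills
$T$.

Let $x \in U \cap X_\epsilon$. The conjugates of $x$ lie in $U$ and within
distance $\epsilon$ of $x$, so $[K(x):K] \leq N$. It follows that
$\sigma(x) - x \in T$ for every $\sigma$, and hence that $Mx \in A(K)$.

Since $U \cap X_\epsilon$ is dense in $X$, the $K$-rational points are dense
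in $[M](X)$. By Theorem~\ref{thm:faltings}, $[M](X)$ is a translate of an
abelian subvariety $C$. Its inverse image under the isogeny $[M]$ is a finite
union of translates of $C$. As $X$ is irreducible of dimension $\dim C$, it
is one of them. Then $C \subseteq \Stab(X)$, so $C = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $C$ be the identity component of $\Stab(X)$. Let $\pi : A \to A' = A/C$
be the quotient map, and put $X' = \pi(X)$ and $\Gamma' = \pi(\Gamma)$. Then
$X = \pi^{-1}(X')$, and $\Stab(X') = \Stab(X)/C$ is finite. Choose a
symmetric ample line bundle on $A'$. By (H4) we may enlarge $K$ so that $X$,
$C$ and this line bundle are defined over $K$, and so that $\Gamma'_\RR$ is
spanned by points of $A'(K)$.

The inequality (H2) for $\pi$ extends to $V$ by homogeneity and continuity,
and gives $\rho_{\Gamma'}(\pi(x)) \leq c \, \rho_\Gamma(x)$. By the
hypothesis and Lemma~\ref{lem:distance}(1), the set
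$\{ x' \in X' \mid \rho_{\Gamma'}(x') \leq \epsilon \}$ is therefore dense in
$X'$ for each $\epsilon > 0$. Now Lemma~\ref{lem:distance}(3) and
Proposition~\ref{prop:point}, applied on $A'$, show that $X'$ is a point.
Thus $X = C + x$ for some $x$, and $\rho_{\Gamma'}(\pi(x)) = 0$.

By Lemma~\ref{lem:distance}(2), there are $k \geq 1$ and $\gamma \in \Gamma$
with $kx - \gamma \in C$. As $C$ is divisible, $kx - \gamma = ku$ for some
$u \in C$. The point $y = x - u$ satisfies $ky = \gamma$ and $X = C + y$.
\end{proof}

\begin{Remark}
\label{rem:ball}
No novelty is claimed for the statement of Theorem~\ref{thm:ball}. Over
$\overline{\QQ}$, bounds for small points that are uniform under translation
go back to Bombieri and Zannier \cite{BZ} and to David and Philippon
\cite{DP}, and much stronger ones are proved in \cite{GGK}. The principle
that a statement about all Cartesian powers implies its own uniformity in
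families is due to Hrushovski \cite{Hr} and Scanlon \cite{Sc}. The point of
\S\ref{sec:small} is that the case needed here follows in a few lines from
the qualitative Theorem~\ref{thm:bogomolov}.
\end{Remark}

\begin{Remark}
\label{rem:compare}
Several devices above come from Poonen \cite{Po} and Moriwaki \cite{Mo2}:
choosing a minimal closure, counting along coordinate axes, comparing
dimensions in a high power of $A$, and making points of bounded degree
rational by Northcott's theorem. An incidence count similar to
Lemma~\ref{lem:dimension} appears in \cite[\S3]{Liu}. For points lying in
$\Gamma_{div}$ itself, R\"ossler \cite{Ro} gave an elementary reduction to
the finitely generated case and the Manin--Mumford conjecture.

The simplification here comes from applying these devices to arbitrary small
balls, before any Galois action is introduced. In \cite{Po} and \cite{Mo2}
one must arrange that the minimal closure is irreducible and meets every axis
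in the same abelian subvariety. Here it suffices that the stabilizer of each
component meets one axis in a finite group, and Lemma~\ref{lem:dimension}
gives this directly.
\end{Remark}

\end{document}
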